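\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\St}{\operatorname{St}^{\omega}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Byk}{\operatorname{Byk}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short proof of the presentation of symplectic Steinberg modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
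Br\"uck--Patzt--Sroka showed that three families of relations present the symplectic Steinberg module $\St_n(\Q)$ on its integral apartment classes. They derived this from the high connectivity of a simplicial complex with twelve types of simplices. We give a short algebraic proof, based on residue maps and division with remainder. It also reproves Gunnells' theorem that the integral apartment classes generate. As a consequence we recover the vanishing of $H^{n^2-1}(\Sp_{2n}(\Z);\Q)$, by one argument for all $n\ge2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Equip $\Z^{2n}$ with its standard alternating form $\omega$. An ordered basis $(v_1,v_{\bar1},\dots,v_n,v_{\bar n})$ is \emph{symplectic} if $\omega(v_i,v_{\bar i})=1$ for $1\le i\le n$ and vectors from different pairs $(v_i,v_{\bar i})$ are orthogonal. The automorphism group $\Sp_{2n}(\Z)$ of $(\Z^{2n},\omega)$ permutes these bases simply transitively. By Borel--Serre \cite{BS}, its rational cohomology lives in degrees at most $n^2$. Br\"uck--Patzt--Sroka determined the group in the degree just below this bound.

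\begin{thmAlph}[{\cite[Theorem A]{BPS}}]\label{thmA}
For every $n\ge2$, we have $H^{n^2-1}(\Sp_{2n}(\Z);\Q)=0$.
\end{thmAlph}

This is an application of their main result, the presentation stated as Theorem~\ref{thmB} below. The purpose of this article is to give a short and self-contained proof of that presentation.

\subsection{Borel--Serre duality}

The Tits building $T^\omega_n$ is the order complex of the poset of nonzero isotropic subspaces of $\Q^{2n}$. It has dimension $n-1$, and the \emph{symplectic Steinberg module} is its top homology
\[
\St_n=\St_n(\Q)=\widetilde H_{n-1}(T^\omega_n;\Z).
\]
The duality theorem \cite[Theorem 11.4.2]{BS} provides, for all $i$, isomorphisms
\begin{equation}\label{eq:duality}
H^{n^2-i}(\Sp_{2n}(\Z);\Q)\cong H_i(\Sp_{2n}(\Z);\St_n\otimes\Q).
\end{equation}
So Theorem~\ref{thmA} concerns a first homology group, which can be studied through generators and relations of $\St_n$.

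\subsection{Presentation of \texorpdfstring{$\St_n$}{the Steinberg module}}

A \emph{frame} is a tuple $X=(v_1,v_{\bar1},\dots,v_n,v_{\bar n})$ that becomes a symplectic basis of $\Z^{2n}$ after negating some of its entries. The Weyl group $\W_n$ consists of the permutations of $\{1,\bar1,\dots,n,\bar n\}$ that preserve the partition into pairs. It is generated by the reflections that exchange the two members of a pair and those that exchange two pairs. Its sign character $\sgn(\pi)=(-1)^{\operatorname{len}(\pi)}$, where $\operatorname{len}$ is the Coxeter length, is $-1$ on each of these. The \emph{integral apartment class} of $X$ is the cycle
\begin{equation}\label{eq:apartment}
\alpha(X)=\sum_{\pi\in\W_n}\sgn(\pi)\,
\bigl(\langle v_{\pi(1)}\rangle_\Q\subset\langle v_{\pi(1)},v_{\pi(2)}\rangle_\Q\subset\dots\subset\langle v_{\pi(1)},\dots,v_{\pi(n)}\rangle_\Q\bigr)\in\St_n.
\end{equation}

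\begin{thmAlph}[{\cite[Theorem B]{BPS}}]\label{thmB}
Let $n\ge1$. The assignment $[X]\mapsto\alpha(X)$ is an $\Sp_{2n}(\Z)$-equivariant isomorphism from the following abelian group to $\St_n$.
\begin{description}
\item[Generators:] One symbol $[X]$ for each frame $X$, depending only on the ordered tuple of lines spanned by the entries of $X$. The group $\Sp_{2n}(\Z)$ acts entrywise.
\item[Relations:] Whenever $(v_1,v_{\bar1},\dots,v_n,v_{\bar n})$ is a symplectic basis of $\Z^{2n}$,
\begin{enumerate}
\item[(a)] $[v_1,v_{\bar1},\dots,v_n,v_{\bar n}]=\sgn(\pi)\,[v_{\pi(1)},v_{\pi(\bar1)},\dots,v_{\pi(n)},v_{\pi(\bar n)}]$ for all $\pi\in\W_n$;
\item[(b)] $[v_1,v_{\bar1},\dots]=[v_1,v_1+v_{\bar1},\dots]+[v_1+v_{\bar1},v_{\bar1},\dots]$;
\item[(c)] $[v_1,v_{\bar1},v_2,v_{\bar2},\dots]=[v_1,v_{\bar1}-v_{\bar2},v_1+v_2,v_{\bar2},\dots]+[v_{\bar1}-v_{\bar2},v_2,v_1+v_2,v_{\bar1},\dots]$.
\end{enumerate}
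\end{description}
In (b) and (c) the omitted entries stay unchanged, and (c) occurs only for $n\ge2$.
\end{thmAlph}

\subsection{Connection to other work}

\subsubsection{Previous results}

Theorem~\ref{thmB} is the symplectic analogue of theorems of Ash--Rudolph \cite{AR} and Bykovski\u{\i} \cite{Byk} for $\SL_n(\Z)$. The surjectivity part is due to Gunnells \cite{Gun}; see also T\'oth \cite{Toth} and Br\"uck--Sroka \cite{BrS}. The only earlier proof of the full statement that we know is the one in \cite{BPS}. It rests on the $n$-connectivity of a complex $\mathcal{IAA}_n$ \cite[Theorem C]{BPS}, which occupies seven sections of that paper and builds on connectivity theorems from \cite{Put,CP,BMPSW}. We neither use nor reprove any of these connectivity results.

Over a field there is a presentation of the same shape in which \emph{all} apartments are generators. It comes from work of Pal \cite{Pal} and T\'oth \cite{Toth} and is stated in \cite[Section 2.2]{MPP}. Theorem~\ref{thmB} is a different statement, as it allows only integral generators and relations. Cohomological vanishing in higher codimension is treated by automorphic methods in the recent preprints \cite{Deng} for $\SL_n(\Z)$ and \cite{SpVan} for $\Sp_{2n}(\Z)$.

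\subsubsection{Origin of the method}

We filter a presented group by the size of its symbols and invert residue maps on the graded pieces. This is the scheme of Milnor's computation of $K_*F(t)$ \cite[Section 2]{Mil}, which follows Tate's computation of $K_2\Q$. The idea of applying Milnor's approach to Steinberg modules is due to Charlton--Radchenko--Rudenko \cite[Theorem 49]{CRR}, who obtained an elementary proof of the theorems of Ash--Rudolph and Bykovski\u{\i}. Theirs is the closest earlier work in method, and this article supplies a symplectic counterpart.

Our measure of size is the function called rank in \cite{BPS}, whose use goes back to Maazen \cite{Maa} and Putman \cite{Put}. The moves in Lemma~\ref{lem:isolate} and in Step~2 of Proposition~\ref{prop:lift} have geometric counterparts in \cite[Sections 9.3 and 8.2]{BPS}. The residue maps are components of the coproduct of Miller--Pal--Patzt \cite{MPP}.

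\subsection{Overview of the proof}

A primitive vector $v$ gives a residue map from $\St_n$ to the Steinberg module of $v^\perp/\Z v$, which has genus $n-1$. Fix a vector $e\neq0$. An element of $\St_n$ is determined by its residues at the vectors $v$ with $\omega(e,v)>0$. We filter the presented group by the largest value $R$ of $|\omega(e,-)|$ on a frame. The $R$-th graded piece is generated by frames in which a single entry $v$ attains this value. Moreover, the class of such a frame depends only on $v$ and the induced frame of $v^\perp/\Z v$, and it satisfies the relations of genus $n-1$. The theorem then follows by induction on $n$.

The main saving comes from how vectors are reduced modulo $v$. The retractions in \cite[Section 6]{BPS} take remainders in $[0,R)$. This is not additive, and the resulting carries must be repaired for many types of simplices. We allow remainders in $(-R,R)$ and show once that the choice does not matter. For each relation we can then pick remainders for which no carry occurs.

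\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:residues} introduces the residue maps, and Section~\ref{sec:height} studies the filtration. Theorem~\ref{thmB} is proved in Section~\ref{sec:B} and Theorem~\ref{thmA} in Section~\ref{sec:A}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symplectic linear algebra}

A \emph{symplectic lattice} of genus $n\ge0$ is a free abelian group $M$ of rank $2n$ with a unimodular alternating form $\omega$. We use two standard facts \cite[Chapter I, \S3]{MH}. Every such $M$ is isomorphic to $(\Z^{2n},\omega)$, so we may speak of frames of $M$. If $\omega$ is unimodular on a subgroup $U\subseteq M$, then $M=U\oplus U^\perp$ and $U^\perp$ is again a symplectic lattice.

Let $v\in M$ be primitive. There is a vector $w$ with $\omega(v,w)=1$, and then $v^\perp=\Z v\oplus\langle v,w\rangle^\perp$. Hence
\[
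M_v=v^\perp/\Z v
\]
is a symplectic lattice of genus $n-1$. A bar over a vector of $v^\perp$, or over a tuple of such vectors, denotes its image in $M_v$. If $(v,w,X)$ is a frame of $M$, then $\bar X$ is a frame of $M_v$. Conversely, the entries of a frame of $M_v$ can be lifted independently of each other.

\begin{lemma}\label{lem:partner}
Let $v\in M$ be primitive and let $X$ be any tuple in $v^\perp$ such that $\bar X$ is a frame of $M_v$. The vectors $w\in\langle X\rangle^\perp$ with $\omega(v,w)=1$ form a coset of $\Z v$. For each of them, $(v,w,X)$ is a frame of $M$.
\end{lemma}

\begin{proof}
The tuples $X$ and $\bar X$ have the same Gram matrix. So $X$ is a frame of its span, and $M=\langle X\rangle^\perp\oplus\langle X\rangle$. The first summand is a symplectic lattice of genus one that contains $v$ as a primitive vector. Both claims follow.
\end{proof}

We call these vectors $w$ the \emph{partners} of $v$ for $X$. They depend only on $v$ and the span of $X$.

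\subsection{The presented group}

\begin{definition}
For a symplectic lattice $M$, let $\Byk(M)$ be the abelian group with the generators and relations of Theorem~\ref{thmB}, formed with the frames of $M$. In genus zero, $\Byk(0)=\Z$ is generated by the empty frame.
\end{definition}

We use the relations in the following equivalent form. Here $(a,b,Y)$ and $(a,b,c,d,Y)$ are frames.
\begin{enumerate}
\item[(R1)] Exchanging the two entries of a pair, or exchanging two pairs, negates a symbol.
\item[(R2)] $[a,b,Y]=[a,b',Y]+[b',b,Y]$ for $b'=b\pm a$.
\item[(R3)] $[a,b,c,d,Y]=[a,b-d,a+c,d,Y]+[a+c,b,c,b-d,Y]$ if $\omega(a,b)=\omega(c,d)=1$.
\end{enumerate}
Indeed, (R1) is equivalent to (a). In (R2) we may negate $a$ and so assume $\omega(a,b)=1$. Then the case $b'=b+a$ is (b), and the case $b'=b-a$ is (b) for $(b,-a,Y)$ combined with (R1). Finally, (R3) is (c) with (R1) applied twice to the last term.

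\section{Residues}\label{sec:residues}

Let $M$ be a symplectic lattice of genus $n$, and let $T(M)$ be the order complex of the poset of nonzero isotropic subspaces of $M\otimes\Q$. A \emph{chamber} is an isotropic flag $V_1\subset\dots\subset V_n$ with $\dim V_i=i$. A \emph{panel} is obtained from a chamber by omitting one subspace. Let $C(M)$ be the free abelian group on the chambers. As $T(M)$ has dimension $n-1$, the Steinberg module
\[
\St(M)=\widetilde H_{n-1}(T(M);\Z)\subseteq C(M)
\]
is the group of reduced cycles. These are the chains in which, for each panel, the coefficients of the chambers containing it add up to zero. For $n=0$ there is one empty chamber, and $\St(0)=C(0)=\Z$.

Formula \eqref{eq:apartment} defines a chain $\alpha(X)$ for every frame $X$ of $M$. It depends only on the lines spanned by the entries and satisfies (R1). It is a cycle: if $s_i$ is the $i$-th simple reflection, the terms for $\pi$ and $\pi s_i$ have opposite signs and differ only in dimension $i$.

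\begin{definition}
Let $n\ge1$. For a primitive vector $v$, dividing by $\Q v$ identifies the chambers of $M$ with $V_1=\Q v$ with the chambers of $M_v$. This gives a decomposition
\[
C(M)=\bigoplus_{\pm v\text{ primitive}}C(M_v).
\]
The \emph{residue} at $v$ is the projection $\partial_v\colon C(M)\to C(M_v)$.
\end{definition}

The cycle conditions at the panels containing $\Q v$ show that $\partial_v$ maps $\St(M)$ to $\St(M_v)$. Collecting the terms of \eqref{eq:apartment} that start with $\Q v$ gives
\begin{equation}\label{eq:residue}
\partial_v\alpha(v,w,Y)=\alpha(\bar Y),
\qquad
\partial_v\alpha(X)=0\quad\text{if neither $v$ nor $-v$ is an entry of $X$}.
\end{equation}
Together with (R1), this determines all residues of all integral apartment classes.

\begin{lemma}\label{lem:relations}
The assignment $[X]\mapsto\alpha(X)$ defines a homomorphism $\alpha_M\colon\Byk(M)\to\St(M)$.
\end{lemma}

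\begin{proof}
We check (R2) and (R3) by induction on $n$, the case $n=0$ being empty. It suffices to compare the residues of the two sides. At an entry $v$ of $Y$, we obtain an instance of the same relation in $M_v$, up to a common sign. This holds by induction.

In (R2), the remaining vectors to consider are $a$, $b$ and $b'$. There both sides have the residues $\alpha(\bar Y)$, $-\alpha(\bar Y)$ and $0$, respectively.

In (R3), put $s=a+c$ and $t=b-d$, and write $\{x,y\}$ for $\alpha(\bar x,\bar y,\bar Y)\in\St(M_v)$. The remaining residues are as follows.
\[
\begin{array}{c|c|cc|c}
v&\partial_v\alpha(a,b,c,d,Y)&\partial_v\alpha(a,t,s,d,Y)&\partial_v\alpha(s,b,c,t,Y)&\text{in }M_v\\ \hline
a&\{c,d\}&\{s,d\}&0&\bar s=\bar c\\
b&-\{c,d\}&0&-\{c,t\}&\bar t=-\bar d\\
c&-\{a,b\}&0&-\{s,b\}&\bar s=\bar a\\
d&\{a,b\}&\{a,t\}&0&\bar t=\bar b\\
s&0&-\{a,t\}&\{c,t\}&\bar c=-\bar a\\
t&0&-\{s,d\}&\{s,b\}&\bar b=\bar d
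\end{array}
\]
In each row, the identity in the last column shows that the first residue is the sum of the other two.
\end{proof}

The next lemma is the only place where topology enters. Its proof is the contraction familiar from proofs of the Solomon--Tits theorem.

\begin{lemma}\label{lem:injective}
Let $0\ne e\in M$ and $z\in\St(M)$. If $\partial_vz=0$ for all primitive $v$ with $\omega(e,v)>0$, then $z=0$.
\end{lemma}

\begin{proof}
Let $H$ be the hyperplane of $M\otimes\Q$ orthogonal to $e$. Let $T'\subseteq T(M)$ be the full subcomplex on the subspaces $V$ with $V\cap H\ne0$. The only vertices left out are the lines not contained in $H$, so $z$ is supported on $T'$. The inclusions
\[
V\ \supseteq\ V\cap H\ \subseteq\ (V\cap H)+\Q e\ \supseteq\ \Q e
\]
compare four order-preserving self-maps of the vertex poset of $T'$. Comparable poset maps are homotopic \cite[1.3]{Qui}, so $T'$ is contractible. Hence $z$ is a boundary in $T'$. As there are no $n$-simplices, $z=0$.
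\end{proof}

\section{Reducing the height}\label{sec:height}

In this section we fix the following data.
\begin{equation*}
\text{$M$ has genus $n\ge1$,}\qquad 0\ne e\in M,\qquad h=\omega(e,-)\colon M\to\Z.
\tag{Standing assumption}
\end{equation*}

\begin{definition}
The \emph{height} of $x\in M$ is $|h(x)|$. For an integer $R\ge0$, let $F_R\subseteq\Byk(M)$ be the subgroup generated by the symbols whose entries all have height at most $R$.
\end{definition}

The union of the $F_R$ is $\Byk(M)$. We have $F_0=0$, because $h$ cannot vanish on a basis. Now fix $R\ge1$. We call a vector \emph{small} if its height is less than $R$, and \emph{large} if its height equals $R$. A tuple is small if all its entries are. All the arithmetic we need is in the following lemma.

\begin{lemma}\label{lem:euclid}
Let $h(v)=R$ and let $L\subseteq M$ be a coset of $\Z v$.
\begin{enumerate}
\item[(i)] Two distinct small elements of $L$ differ by $\pm v$.
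\item[(ii)] For every small $y\in M$, there is an $x\in L$ such that $x$ and $x-y$ are both small. In particular, $L$ has a small element.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference of two small vectors has height less than $2R$, which gives (i). For (ii), use division with remainder to choose $x\in L$ with $0\le h(x)<R$ if $h(y)\ge0$, and with $-R<h(x)\le0$ otherwise.
\end{proof}

\subsection{Isolating a large entry}

\begin{lemma}\label{lem:isolate}
The group $F_R/F_{R-1}$ is generated by the symbols $[v,w,X]$ such that $h(v)=R$, $\omega(v,w)=1$, and $w$ and $X$ are small.
\end{lemma}

\begin{proof}
Consider a frame with $k$ large entries whose other entries are small. We are free to negate entries and to reorder them using (R1). If $k=0$, its symbol lies in $F_{R-1}$. If $k=1$, its symbol is one of the claimed generators up to sign. By induction on $k$, it suffices to express the symbol for $k\ge2$ through symbols with $k-1$ large entries and all other entries small.

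Suppose first that some pair consists of two large entries. We may write the frame as $(a,b,Y)$ with $h(a)=h(b)=R$. Then $b'=b-a$ has height zero, and (R2) is an expression of the required kind.

Otherwise, we may write the frame as $(a,b,c,d,Y)$ with
\[
h(a)=R,\qquad h(c)=-R,\qquad b,d\text{ small},\qquad\omega(a,b)=\omega(c,d)=1.
\]
By Lemma~\ref{lem:euclid}(ii), there is a $b'\in b+\Z a$ such that $b'$ and $b'-d$ are small. If $b'\ne b$, then $b'=b\pm a$ by Lemma~\ref{lem:euclid}(i), and (R2) gives
\[
[a,b,c,d,Y]=[a,b',c,d,Y]+[b',b,c,d,Y].
\]
The last symbol has $k-1$ large entries. We may therefore replace $b$ by $b'$ and assume that $b-d$ is small. Since $h(a+c)=0$, relation (R3) is now an expression of the required kind.
\end{proof}

\subsection{Lifting frames}

The next proposition is the key step of the proof.

\begin{proposition}\label{prop:lift}
Let $v\in M$ be primitive with $h(v)=R$. There is a homomorphism
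\[
\lambda_v\colon\Byk(M_v)\longrightarrow F_R/F_{R-1}
\]
such that $\lambda_v[\bar X]=[v,w,X]$ for every frame $(v,w,X)$ in which $\omega(v,w)=1$ and $w$ and $X$ are small.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:partner} and~\ref{lem:euclid}(ii), every frame of $M_v$ has a small lift $X$ to $v^\perp$, and $v$ has a small partner $w$ for $X$. We show that the class of $[v,w,X]$ in $F_R/F_{R-1}$ is independent of these choices and respects the relations.

\medskip\noindent\textbf{Step 1: Independence of the partner.}
If $w'\ne w$ is another small partner, then $w'=w\pm v$ by Lemma~\ref{lem:euclid}(i). By (R2),
\[
[v,w,X]-[v,w',X]=[w',w,X]\in F_{R-1}.
\]
So we may write $\lambda(X)$ for the class of $[v,w,X]$. Negating an entry of $X$ does not change $\lambda(X)$, and the exchanges in (R1) negate it.

\medskip\noindent\textbf{Step 2: Independence of the lift.}
We can pass between two small lifts of the same frame by changing one entry at a time. By Lemma~\ref{lem:euclid}(i), each change adds $\pm v$. In view of the last sentence of Step~1, it suffices to compare two small lifts
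\[
X=(c,d,Y)\quad\text{and}\quad X'=(v+c,d,Y),\qquad\text{where }\omega(c,d)=1.
\]
By Lemma~\ref{lem:euclid}(ii), we can choose the partner $w$ of $v$ for $X$ so that $w$ and $w-d$ are small. Relation (R3) reads
\[
[v,w,c,d,Y]=[v,w-d,v+c,d,Y]+[v+c,w,c,w-d,Y].
\]
All entries of the last symbol are small, so it lies in $F_{R-1}$. The middle symbol represents $\lambda(X')$, since $w-d$ is a small partner of $v$ for $X'$. Hence $\lambda(X)=\lambda(X')$.

\medskip\noindent\textbf{Step 3: The relations.}
By Steps 1 and 2, the rule $[\bar X]\mapsto\lambda(X)$ is well defined on symbols and respects (R1). To verify (R2) and (R3) we may use any small lifts we like. We choose them with Lemma~\ref{lem:euclid}(ii).
\begin{itemize}
\item For (R2) and the frame $(\bar a,\bar b,\bar Y)$, first choose small lifts $a$ and $Y$. Then choose $b$ so that $b$ and $b'=b\pm a$ are small, where the sign is the one in the given relation.
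\item For (R3) and the frame $(\bar a,\bar b,\bar c,\bar d,\bar Y)$, first choose small lifts $c$, $d$ and $Y$. Then choose $a$ so that $a$ and $a+c$ are small, and choose $b$ so that $b$ and $b-d$ are small.
\end{itemize}
In both cases, substituting these lifts into the relation gives small lifts $X_0,X_1,X_2$ of its three frames. The three tuples have the same span, so one small partner $w$ serves for all of them. The same relation, applied to the frame $(X_0,v,w)$ of $M$, says that
\[
[X_0,v,w]=[X_1,v,w]+[X_2,v,w].
\]
Moving the pair $(v,w)$ to the front multiplies each term by $(-1)^{n-1}$. Thus $\lambda(X_0)=\lambda(X_1)+\lambda(X_2)$.
\end{proof}

\section{Theorem B: A presentation of \texorpdfstring{$\St_n$}{the Steinberg module}}\label{sec:B}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The map $\alpha_M\colon\Byk(M)\to\St(M)$ of Lemma~\ref{lem:relations} is equivariant by \eqref{eq:apartment}. We show by induction on the genus $n$ that it is bijective for every symplectic lattice $M$. For $n=0$, it is the identity of $\Z$.

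Let $n\ge1$, and choose $e$ and $h$ as in Section~\ref{sec:height}. All sums below run over primitive vectors $v\in M$. By Lemma~\ref{lem:injective}, the residues define an injection
\[
\partial=(\partial_v)_v\colon\St(M)\longrightarrow D=\bigoplus_{h(v)>0}\St(M_v).
\]
Let $D_R\subseteq D$ be the sum of the terms with $h(v)\le R$. By \eqref{eq:residue}, the map $\Phi=\partial\circ\alpha_M$ sends $F_R$ into $D_R$. For $R\ge1$, let $\Phi_R$ be the induced map on graded pieces and consider
\[
\bigoplus_{h(v)=R}\Byk(M_v)\xrightarrow{\ \sum\lambda_v\ }F_R/F_{R-1}\xrightarrow{\ \Phi_R\ }D_R/D_{R-1}=\bigoplus_{h(v)=R}\St(M_v).
\]
The first map exists by Proposition~\ref{prop:lift} and is surjective by Lemma~\ref{lem:isolate}. If $v$ is the only large entry of a frame $(v,w,X)$ and the others are small, then \eqref{eq:residue} gives $\Phi_R[v,w,X]=\alpha(\bar X)\in\St(M_v)$. So the composite is $\bigoplus\alpha_{M_v}$, which is bijective by the induction hypothesis. It follows that the first map is bijective, and hence so is $\Phi_R$.

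Since $F_0=0=D_0$, induction on $R$ shows that $\Phi\colon F_R\to D_R$ is bijective for all $R$. Both filtrations are exhaustive, so $\Phi=\partial\circ\alpha_M$ is bijective. As $\partial$ is injective, $\alpha_M$ is bijective.
\end{proof}

\section{Theorem A: A vanishing theorem}\label{sec:A}

As in \cite{CP} and \cite[Section 11]{BPS}, we deduce vanishing by finding group elements that negate the relations. The element we use for (R3) involves only the first two pairs. The argument therefore includes $n=2$, for which \cite{BPS} appeal to work of Igusa \cite{Igu}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $\Gamma=\Sp_{2n}(\Z)$. Let $A$ be the rational vector space generated by the symbols $[X]$ subject only to (R1). It is a direct sum of one-dimensional subspaces, one for each frame up to signs and reordering. The group $\Gamma$ permutes these summands transitively with finite stabilisers. So $A$ is induced from a rational representation of a finite subgroup, and $H_1(\Gamma;A)=0$ by Shapiro's lemma \cite[III.5.3 and III.6.2]{Bro}.

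Since $n\ge2$, Theorem~\ref{thmB} gives an exact sequence of $\Gamma$-modules
\[
0\longrightarrow K\longrightarrow A\longrightarrow\St_n\otimes\Q\longrightarrow0
\]
in which $K$ is spanned by the elements
\begin{align*}
\rho&=[a,b,c,d,Y]-[a,a+b,c,d,Y]-[a+b,b,c,d,Y],\\
\rho'&=[a,b,c,d,Y]-[a,b-d,a+c,d,Y]-[a+c,b,c,b-d,Y],
\end{align*}
for all symplectic bases $(a,b,c,d,Y)$. The long exact homology sequence embeds $H_1(\Gamma;\St_n\otimes\Q)$ in the coinvariants $K_\Gamma$.

The element of $\Gamma$ that takes the basis $(a,b,c,d,Y)$ to $(a,b,d,-c,Y)$ negates each term of $\rho$. The element that takes it to $(c,d,a,b,Y)$ sends $\rho'$ to
\[
[c,d,a,b,Y]-[c,b-d,a+c,b,Y]-[a+c,d,a,b-d,Y].
\]
Exchanging the first two pairs in each term shows that this equals $-\rho'$. So $\rho$ and $\rho'$ vanish in the rational vector space $K_\Gamma$. Hence $K_\Gamma=0$, and the theorem follows from \eqref{eq:duality}.
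\end{proof}

\end{document}
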